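# Large separable pseudoradial spaces in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Juhász asked whether ZFC proves that there is a regular, or just Hausdorff, separable pseudoradial space of cardinality greater than $\mathfrak c$. We show that it does. The example can be a zero-dimensional $\sigma$-compact topological group. The same construction embeds every compact pseudoradial space of weight at most $\mathfrak c$ in a regular separable pseudoradial space. We also answer their question about the cardinality $2^{\mathfrak c}$: a Hausdorff example of that size exists in ZFC, but consistently there is no regular one.

## 1. Introduction

All spaces are Hausdorff. A *sequence* is indexed by an arbitrary nonzero limit ordinal. A subset $A$ of a space is *radially closed* if it contains the limit of every convergent sequence in $A$. A space is *pseudoradial* if its radially closed sets are closed. It is *radial* if, for every subset $A$, each point of $\overline A$ is the limit of a sequence in $A$. Following [DJ], we write SP for "separable pseudoradial".

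A separable space has at most $2^{\mathfrak c}$ points, and a separable sequential space has at most $\mathfrak c$. Dow and Juhász [DJ] studied where SP spaces fall between these bounds and left the following questions open. The numbering is that of the arXiv version.

* **Question 4 of [DJ].** Is there, in ZFC, a regular SP space of cardinality greater than $\mathfrak c$? This is the main question of that paper, and it was left open for Hausdorff spaces as well.
* **Question 3 of [DJ].** Is it consistent that there is no SP space of cardinality $2^{\mathfrak c}$?

### Previous results

The examples of size greater than $\mathfrak c$ known to us all use hypotheses beyond ZFC.

* The cube $2^{\omega_1}$ is pseudoradial if and only if $\mathfrak s>\omega_1$ (see [BD]). It is therefore an example when $\mathfrak s>\omega_1$ and $2^{\omega_1}>\mathfrak c$.
* If $\mathfrak c\le\aleph_2$, there is a zero-dimensional example with a countable dense set of isolated points [DJ].
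* It is consistent with $\mathrm{MA}+\mathfrak c=\aleph_2$ that there is a compact countably tight example of size $2^{\mathfrak c}$ [DJ].

Corral, Dow and Szeptycki [CDS] constructed a compact, separable, sequentially compact space of size $2^{\mathfrak p}$. By [JS], such a space is pseudoradial if $\mathfrak c\le\aleph_2$.

Dow and Juhász also obtained the upper bound $\mathfrak c$ in two situations. It holds for pseudocompact SP spaces with a countable dense set of isolated points after adding more than $\aleph_1$ Cohen reals to a model of GCH. It holds for countably tight regular SP spaces after adding measurably many Cohen reals.

### New results

Throughout, $\lambda$ is the least cardinal with $2^\lambda>\mathfrak c$. Thus $\omega_1\le\lambda\le\mathfrak c$. Theorems A, B and C are proved in ZFC.

**Theorem A.** *There is a zero-dimensional, $\sigma$-compact SP topological group of cardinality $2^\lambda>\mathfrak c$. There is also a zero-dimensional, $\sigma$-compact pseudoradial space of cardinality $2^\lambda$ with a countable dense set of isolated points.*

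**Theorem B.** *A compact space embeds in a regular SP space if and only if it is pseudoradial and has weight at most $\mathfrak c$. The ambient space can be taken $\sigma$-compact.*

**Theorem C.** *For every infinite cardinal $\kappa$ there is a Hausdorff pseudoradial space of density at most $\kappa$ and cardinality $2^{2^\kappa}$. In particular, there is a Hausdorff SP space of cardinality $2^{\mathfrak c}$.*

**Theorem D.** *Assume GCH. Let $\kappa\ge\omega_2$ be regular, and let $\theta>\kappa$ be a cardinal of cofinality $\omega_2$. There is a cofinality-preserving forcing extension in which*
$$\mathfrak c=\kappa,\qquad 2^{\omega_1}=\theta,\qquad 2^{\mathfrak c}=\theta^+,$$
*and every regular pseudoradial space of weight at most $\mathfrak c$ has cardinality at most $\theta$.*

Theorem A answers Question 4 positively.

A regular separable space has weight at most $\mathfrak c$. So in the model of Theorem D the largest cardinality of a regular SP space is exactly $2^\lambda=2^{\omega_1}$, which is less than $2^{\mathfrak c}$. Hence Question 3 has a positive answer for regular spaces, the setting of [DJ], and the cardinal in Theorem A is the best that ZFC can provide. By Theorem C, Question 3 has a negative answer for Hausdorff spaces.

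The restriction $\kappa\ge\omega_2$ in Theorem D is necessary, since CH gives $2^\lambda=2^{\mathfrak c}$. The introduction of the arXiv version of [DJ] describes the examples obtained from $\mathfrak c\le\aleph_2$ as having size $2^{\mathfrak c}$, whereas its abstract claims only size greater than $\mathfrak c$. Theorem D with $\kappa=\omega_2$ shows that only the latter form can hold in general.

### The idea

We combine two devices from [CDS]. That paper uses the double arrow to attach $\mathfrak c$ many spaces to one countable dense set. Separately, it makes a space large by using the branches of a tall binary tree. Its tree has height $\mathfrak p$, because the labels along a branch are chosen using pseudointersections in $\omega$.

We use the tree $2^{<\lambda}$ instead, and join it to the double arrow by addition in a product of $\mathfrak c$ groups. Starting from a countable set, the double arrow lets us change any single coordinate. Transfinite limits of truncations then reach every branch. No pseudointersections are needed.

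The countable dense set is the one from the classical proof of the Hewitt–Marczewski–Pondiczery theorem. Regularity comes from a $k_\omega$ topology, as for free topological groups over compact spaces (see [FS]). The model for Theorem D is of the kind Mitchell [M] used to bound the number of branches of a tree.

## 2. Preliminaries

Closed subspaces and quotients of pseudoradial spaces are pseudoradial. For quotients, this holds because continuous preimages of radially closed sets are radially closed. In particular, continuous images of compact pseudoradial spaces are pseudoradial. Linearly ordered spaces are radial.

If a sequence in $A$ converges to a point outside $A$, then no value occurs cofinally often. The sequence therefore has an injective cofinal subsequence of regular length.

The next two lemmas are known. We include proofs for completeness.

**Lemma 1** (Frolík–Tironi [FT]). *If $L$ is compact and radial and $Y$ is compact and pseudoradial, then $L\times Y$ is pseudoradial.*

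*Proof.* Suppose $A\subseteq L\times Y$ is radially closed but not closed. Choose $B\subseteq A$ of least cardinality with $\overline B\not\subseteq A$, and fix $(x,y)\in\overline B\setminus A$.

The section $\{z:(x,z)\in A\}$ is radially closed, hence closed. Choose a closed neighbourhood $N$ of $y$ that misses it, and replace $B$ by $B\cap(L\times N)$. Then still $(x,y)\in\overline B$, and
$$\text{no point of }A\cap\overline B\text{ has first coordinate }x.\tag{1}$$

Since $L$ is radial, there are a regular $\nu\le|B|$ and points $(x_\alpha,y_\alpha)\in B$, for $\alpha<\nu$, with $x_\alpha\to x$. For $\gamma<\delta<\nu$ put
$$C_{\gamma\delta}=\overline{\{(x_\alpha,y_\alpha):\gamma\le\alpha<\delta\}}.$$
By the minimality of $|B|$, these compact sets lie in $A\cap\overline B$. Let $C_\gamma=\bigcup_\delta C_{\gamma\delta}$. Let $Y_{\gamma\delta}$ and $Y_\gamma$ be the projections of $C_{\gamma\delta}$ and $C_\gamma$ to $Y$.

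We claim that $Y_\gamma$ is radially closed. Suppose $z_i\in Y_\gamma$ and $z_i\to z\notin Y_\gamma$. Choose $u_i$ with $(u_i,z_i)\in C_\gamma$. For each $\delta>\gamma$ we eventually have $z_i\notin Y_{\gamma\delta}$, and then $u_i\in\overline{\{x_\alpha:\alpha\ge\delta\}}$. By regularity of $L$, $u_i\to x$. So $(x,z)\in A\cap\overline B$, contrary to (1).

Thus the $Y_\gamma$ form a decreasing chain of nonempty closed sets. Take $z$ in their intersection, and choose $u_\gamma$ with $(u_\gamma,z)\in C_\gamma$. Then $(u_\gamma,z)\to(x,z)$, which again contradicts (1). ∎

Let $X_0\subseteq X_1\subseteq\cdots$ be compact subsets of a Hausdorff space. The *inductive topology* on $X=\bigcup_nX_n$ declares $U$ open if $U\cap X_n$ is open in $X_n$ for every $n$. It refines the subspace topology, so it is Hausdorff. It induces the original topology on each $X_n$. A map defined on $X$ is continuous as soon as its restrictions to the $X_n$ are continuous.

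**Lemma 2.** *Give $X=\bigcup_nX_n$ the inductive topology.*

1. *$X$ is normal. If every $X_n$ is zero-dimensional, so is $X$.*
2. *If every $X_n$ is pseudoradial, so is $X$.*
3. *If $Y=\bigcup_nY_n$ is another such space, then the product topology on $X\times Y$ is the inductive topology of the sets $X_n\times Y_n$.*

*Proof.* (1) Let $A$ and $B$ be disjoint closed sets. By Tietze's theorem, choose continuous maps $f_n:X_n\to[0,1]$, each extending the previous one, with $f_n=0$ on $A\cap X_n$ and $f_n=1$ on $B\cap X_n$. Their union is continuous. If the $X_n$ are zero-dimensional, the $f_n$ can be taken $\{0,1\}$-valued.

(2) A radially closed set meets each $X_n$ in a radially closed, hence closed, set.

(3) Open sets of the product are clearly open in the inductive topology. Conversely, suppose $O$ meets every $X_n\times Y_n$ in a relatively open set, and let $(x,y)\in O\cap(X_m\times Y_m)$. Using compactness, choose for $n\ge m$ relatively open sets $U_n\subseteq X_n$ and $V_n\subseteq Y_n$ such that
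$$x\in U_m,\quad y\in V_m,\quad \overline{U_n}\times\overline{V_n}\subseteq O,\quad \overline{U_n}\subseteq U_{n+1},\quad \overline{V_n}\subseteq V_{n+1}.$$
Then $\bigcup U_n$ and $\bigcup V_n$ are open, and their product lies in $O$. ∎

## 3. The regular examples

Let $\mathbb F$ be either $\mathbb R$ or the discrete two-element field $\mathbb Z_2$. Put $S_n=[-n,n]$ in the first case and $S_n=\mathbb Z_2$ in the second. We work in $\mathbb F^{\mathbb R}$, with pointwise addition and multiplication and the product topology. For subsets $A,B$ we write $A+B$ and $AB$ for the sets of all sums $a+b$ and all products $ab$.

For a linear order $\prec$ on the set $\mathbb R$, let $\operatorname{Seg}(\prec)$ be the set of characteristic functions of initial segments, including $\emptyset$ and $\mathbb R$. It is closed in $\{0,1\}^{\mathbb R}$. It is linearly ordered by inclusion, and its topology is the order topology. Hence $\operatorname{Seg}(\prec)$ is compact and radial.

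Let $L=\operatorname{Seg}(<)$ for the usual order. This is a double arrow space. Fix an injective enumeration $\mathbb R=\{r_\alpha:\alpha<\mathfrak c\}$, and let $W$ be the space of initial segments of the resulting well-order:
$$W=\{w_\alpha:\alpha\le\mathfrak c\},\qquad w_\alpha=\chi_{\{r_\xi:\xi<\alpha\}}.$$
Then $w_0=0$, $w_{\mathfrak c}=1$ and $WW=W$. Define
$$H_n=\Big\{\sum_{i<n}t_i\,l_i\,v_i:\ t_i\in S_n,\ l_i\in L,\ v_i\in W\Big\}.$$
These sets are compact and increasing. They satisfy $H_n+H_m\subseteq H_{n+m}$ and $H_nW\subseteq H_n$.

**Proposition 3.** *Let $K_0\subseteq K_1\subseteq\cdots$ be compact pseudoradial subsets of $\mathbb F^{\mathbb R}$ with $0\in K_0$ and $K_nW\subseteq K_n$ for all $n$. Put $X_n=K_n+H_n$, and give $X=\bigcup_nX_n$ the inductive topology. Then $X$ is a normal $\sigma$-compact SP space containing each $K_n$ as a subspace. If $\mathbb F=\mathbb Z_2$, then $X$ is zero-dimensional.*

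*Proof.* The space $X_n$ is a continuous image of
$$K_n\times(S_n\times L\times W)^n.$$
This product is compact, and it is pseudoradial by $3n$ applications of Lemma 1. So $X_n$ is compact and pseudoradial. By Lemma 2, it remains only to prove that $X$ is separable.

For $q\in\mathbb Q$ put $l_q=\chi_{(-\infty,q)}$. Let $D$ be the linear span of $\{l_q:q\in\mathbb Q\}$ over the prime field of $\mathbb F$. This is a countable additive group contained in $\bigcup_nH_n$. Let $E$ be its closure in $X$. We prove that $E=X$ in three steps.

*Step 1: $E+D\subseteq E$.* Let $d\in D\cap H_m$. Translation by $d$ maps each $X_n$ continuously into $X_{n+m}$. It is therefore a continuous map $X\to X$. It maps $D$ into $D$, and hence $E$ into $E$.

*Step 2: if $x\in E$, $r\in\mathbb R$ and $t\in\mathbb F$, then $x+t\chi_{\{r\}}\in E$.* Choose rationals $a_k<r<b_k$ with $a_k\to r$ and $b_k\to r$. Choose $t_k$ in the prime field with $t_k\to t$. The elements
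$$d_k=t_k(l_{b_k}-l_{a_k})\in D$$
lie in a single $H_m$ and converge pointwise to $t\chi_{\{r\}}$. By Step 1, the points $x+d_k$ lie in $E\cap X_n$ for a single $n$. This set is compact in the product topology, so it contains their pointwise limit $x+t\chi_{\{r\}}$.

*Step 3: $E=X$.* Let $x\in X_n$. Since $X_nW\subseteq X_n$, all the truncations $xw_\alpha$ lie in the same $X_n$. We show by induction on $\alpha\le\mathfrak c$ that $xw_\alpha\in E$.

First, $xw_0=0\in D$. At successors, Step 2 applies, because
$$xw_{\alpha+1}=xw_\alpha+x(r_\alpha)\chi_{\{r_\alpha\}}.$$
At a limit $\alpha$, the sequence $(xw_\beta)_{\beta<\alpha}$ lies in the compact set $E\cap X_n$ and converges pointwise to $xw_\alpha$. So $xw_\alpha\in E$.

Taking $\alpha=\mathfrak c$ gives $x\in E$. ∎

### Proof of Theorem B

A compact subspace of a regular SP space is closed, hence pseudoradial, and it has weight at most $\mathfrak c$.

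Conversely, let $K$ be a nonempty compact pseudoradial space of weight at most $\mathfrak c$. Embed it in $[0,1]^{\mathbb R}$ and take $\mathbb F=\mathbb R$. The set $KW$ is a continuous image of $K\times W$, so it is compact and pseudoradial by Lemma 1. It contains $0$ and $K$, and $(KW)W=KW$. Apply Proposition 3 with $K_n=KW$ for all $n$. ∎

### Proof of Theorem A

We first turn the branches of the tree $T=2^{<\lambda}$ into the initial segments of a third linear order on $\mathbb R$. By the choice of $\lambda$, we have $|T|=\mathfrak c$.

Order the set $2^\lambda$ of branches lexicographically. For $t\in T$, let $t^*$ be the branch consisting of $t$, then a $1$, then zeros. The map $t\mapsto t^*$ is injective, so it induces a linear order on $T$.

Each branch $b$ determines the initial segment $\{t:t^*\le b\}$. If $b<b'$ and $t$ is their longest common initial part, then $b<t^*\le b'$. So distinct branches determine distinct initial segments. Conversely, the lexicographic order on $2^\lambda$ is complete. An initial segment of $T$ is determined by the supremum of its image in $2^\lambda$, together with whether that supremum is attained. Hence $T$ has exactly $2^\lambda$ initial segments.

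Transfer this order to an order $\prec$ on $\mathbb R$ by a bijection. Take $\mathbb F=\mathbb Z_2$ and $K=\operatorname{Seg}(\prec)$. Then $K$ is compact and radial, and $|K|=2^\lambda$.

Let $K_n$ be the set of sums of $n$ elements of $KW$, with $K_0=\{0\}$. These sets increase and satisfy $K_nW\subseteq K_n$. Each is a continuous image of $(K\times W)^n$, so it is compact and pseudoradial by Lemma 1. Proposition 3 gives a zero-dimensional $\sigma$-compact SP space $X$.

As a set, $X$ is the subgroup of $\mathbb Z_2^{\mathbb R}$ generated by $KW\cup LW$. Thus $|X|=2^\lambda$. Addition maps $X_n\times X_n$ continuously into $X_{2n}$, so it is continuous on $X\times X$ by Lemma 2(3). Inversion is the identity map. Therefore $X$ is a topological group.

For the second assertion, let $\{d_k:k<\omega\}$ be dense in $X$ and put
$$Y=(X\times\{\omega\})\cup\{(d_k,n):k\le n<\omega\}\subseteq X\times(\omega+1).$$
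By Lemmas 1 and 2, $X\times(\omega+1)$ is zero-dimensional, $\sigma$-compact and pseudoradial. For $n<\omega$, the set $Y$ meets the open set $X\times\{n\}$ in a finite set. Hence $Y$ is closed and inherits these three properties, and the points $(d_k,n)$ are isolated in $Y$. These points form a countable dense subset of $Y$, and $|Y|=2^\lambda$. ∎

## 4. The Hausdorff example: proof of Theorem C

Let $I=\{0,1\}^\kappa$ and $X=\mathbb Z_2^I$, so that $|X|=2^{2^\kappa}$. The sets that are radially closed in the product topology of $X$ are the closed sets of a topology $\rho$. This topology refines the product topology, so it is Hausdorff.

The two topologies have the same convergent sequences. Indeed, suppose $x_\alpha\to x$ pointwise and $U$ is a $\rho$-open set containing $x$. If cofinally many $x_\alpha$ were outside $U$, then $x$ would belong to the radially closed set $X\setminus U$. It follows that $(X,\rho)$ is pseudoradial. Translations preserve radially closed sets, so they are homeomorphisms of $(X,\rho)$.

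Let $D$ be the subgroup of characteristic functions of clopen subsets of the Cantor cube $I$. Then $|D|=\kappa$. Let $E$ be the $\rho$-closure of $D$. Continuity of translations gives first $E+D\subseteq E$ and then $E+E\subseteq E$.

For $r\in I$ and $S\subseteq\kappa$, let $c_{r,S}$ be the characteristic function of $\{i\in I:i{\restriction}S=r{\restriction}S\}$. We show by induction on $|S|$ that $c_{r,S}\in E$. If $S$ is finite, then $c_{r,S}\in D$. Otherwise, enumerate $S$ in order type $|S|$. The functions associated with the proper initial segments of this enumeration belong to $E$, and they converge pointwise to $c_{r,S}$.

Taking $S=\kappa$ shows that $\chi_{\{r\}}\in E$ for every $r\in I$. Hence $E$ contains every function of finite support. A function of infinite support is the limit of a sequence of functions whose supports have smaller cardinality. By induction on the cardinality of the support, $E=X$. ∎

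## 5. The upper bound: proof of Theorem D

### 5.1. The model

Let $V$ satisfy GCH. For $Z\in V$, let $\mathbb P(Z)$ be the poset of countable partial functions from $Z$ to $2$, **always computed in $V$**. Let $\mathbb C$ be the poset of finite partial functions from $\kappa$ to $2$. Let $G\times H$ be generic for $\mathbb C\times\mathbb P(\theta)$. For $Z\subseteq\theta$ in $V$, write
$$M_Z=V[G][H{\restriction}Z].$$
We use the standard facts about products, nice names and $\Delta$-systems from [K].

The poset $\mathbb P(\theta)$ is $\sigma$-closed and $\omega_2$-cc, and $\mathbb C$ is ccc in $V[H]$. So the product is $\omega_2$-cc and preserves cofinalities. In $V$ we have $\kappa^\omega=\kappa$, $\theta^{\omega_1}=\theta$ and $\theta^\kappa=\theta^+$. Counting names gives $\mathfrak c=\kappa$, $2^{\omega_1}=\theta$ and $2^\kappa\le\theta^+$ in the extension. Since $\operatorname{cf}\theta\le\kappa$, König's theorem gives $2^\kappa=\theta^+$.

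We need four further facts.

**(F1)** If $\mu\ge\omega_1$ is a cardinal, every nice name for a subset of $\mu$ is a $\mathbb C\times\mathbb P(Z)$-name for some $Z\in V$ of size at most $\mu$. We call such a $Z$ a *support* of the name.

**(F2)** Every set of at most $\omega_1$ ordinals in the extension is contained in a set of size $\omega_1$ belonging to $V$.

**(F3)** If $|Z|\le\kappa^+$, then $M_Z$ contains at most $\kappa^+$ subsets of $\kappa$.

**(F4)** If $\delta<\omega_1$ and $a\subseteq\delta$ is an infinite set in the extension, then there is $b\subseteq\delta$ in $V$ such that $a\cap b$ and $a\setminus b$ are both infinite.

The first three follow from the $\omega_2$-cc and GCH. For (F4), work in $V[H]$, which has the same subsets of $\delta$ as $V$. The set $a$ has a name $\dot a$ in a countable factor of $\mathbb C$, and we may assume that $\dot a$ is forced to be an infinite subset of $\delta$. For each condition $u$ in this factor, the set
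$$a_u=\{i:\text{some extension of }u\text{ forces }i\in\dot a\}$$
is infinite. Choose $b\subseteq\delta$ that splits each of these countably many sets into two infinite parts. By density, $b$ splits $a$ as well.

### 5.2. Many points with the same name

Suppose the extension contains a regular pseudoradial space $X$ with $|X|>\theta$ and a base $\{U_\xi:\xi<\kappa\}$. We shall find a radially closed subset of $X$ that is not closed. By weak homogeneity, we may fix names for $X$ and its base such that the trivial condition forces all these assumptions.

Define two relations on $\kappa$:
$$\eta\lhd\xi\iff\overline{U_\eta}\subseteq U_\xi,\qquad\qquad \eta\perp\zeta\iff\overline{U_\eta}\cap\overline{U_\zeta}=\emptyset.$$
Fix nice names for them with a common support $Z_0$ of size $\kappa$.

The *code* of $x\in X$ is $N(x)=\{\xi:x\in U_\xi\}$. Distinct points have distinct codes. Since $X$ is regular, every code $N$ has these properties:

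**(R1)** If $\xi\in N$, there is $\eta\in N$ with $\eta\lhd\xi$.

**(R2)** If $\eta\lhd\xi$ and $\xi\notin N$, there is $\zeta\in N$ with $\eta\perp\zeta$.

In $V$, recursively choose nice names $\dot N_i$ and supports $S_i$ of size $\kappa$, for $i<\kappa^{++}$, as follows. Put $Z_i=Z_0\cup\bigcup_{j<i}S_j$, so that $|Z_i|\le\kappa^+$. Choose $\dot N_i$ so that the trivial condition forces that $\dot N_i$ is the code of a point of $X$ and
$$\dot N_i\notin M_{Z_i\cup T}\quad\text{for every }T\in([\theta]^{\le\omega_1})^V.\tag{2}$$
Such a name exists by the maximal principle. Indeed, there are only $\theta$ sets $T$, so by (F3) the models in (2) together contain at most $\theta$ codes, while $|X|>\theta$. Then choose the support $S_i$ large enough that $Z_0\subseteq S_i$ and $|S_i\setminus Z_i|=\kappa$.

By (2), these names denote the codes of pairwise distinct points.

Since $(\kappa^+)^\kappa=\kappa^+$ in $V$, some $\kappa^{++}$ of the $S_i$ form a $\Delta$-system, with root $R\supseteq Z_0$. Discard the least index of this system. For each remaining $i$ we have $R\subseteq Z_i$, and so $|S_i\setminus R|=\kappa$. Fix bijections $\pi_i:\kappa\to S_i\setminus R$.

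Put $\mathbb Q=\mathbb P(\kappa)$. The bijection $\pi_i$ turns $\dot N_i$ into a nice $\mathbb C\times\mathbb P(R)\times\mathbb Q$-name. There are only $\kappa^+$ such names, so we obtain the same name for $\kappa^{++}$ indices. Keep two disjoint sets of $\omega_1$ of these indices, and relabel them as $J_0$ and $J_1$, where $J_0=\omega_1$. All of these choices are made in $V$.

Let $M=M_R$. The relations $\lhd$ and $\perp$ belong to $M$. For $i\in J_0\cup J_1$, let $x_i$ be the point coded by $\dot N_i$, and let $H_i\subseteq\mathbb Q$ be the pullback under $\pi_i$ of $H{\restriction}(S_i\setminus R)$. The $H_i$ are the columns of a $\mathbb P((J_0\cup J_1)\times\kappa)$-generic filter over $M$. The common name yields a single $\mathbb Q$-name $\tau\in M$ such that
$$N(x_i)=\tau[H_i]\qquad(i\in J_0\cup J_1).$$

From now on, $\Vdash$ denotes forcing with $\mathbb Q$ over $M$, and $\dot\Gamma$ names the generic filter for this forcing. Put $\mathcal B=([\kappa]^{\le\omega_1})^V$. Then
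$$\Vdash\ \tau\text{ satisfies (R1) and (R2), and }\tau\notin M[\dot\Gamma{\restriction}B]\text{ for every }B\in\mathcal B.\tag{3}$$
To see this, note that the corresponding statements about $\dot N_i$ are forced by the trivial condition. For the last statement, apply (2) with $T=\pi_i[B]$. These statements are absolute between $M_{S_i}$ and the full extension. They are therefore forced by the trivial condition of the factor
$$\mathbb C\times\mathbb P(S_i)\cong\mathbb C\times\mathbb P(R)\times\mathbb Q,$$
which gives (3).

### 5.3. Conditions that separate the points

Work in $M$. A *fork over $B$* is a quadruple $(p^0,p^1,\eta^0,\eta^1)$, with $p^0,p^1\in\mathbb Q$ and $\eta^0,\eta^1<\kappa$, such that
$$p^0{\restriction}B=p^1{\restriction}B,\qquad \eta^0\perp\eta^1,\qquad p^e\Vdash\eta^e\in\tau\quad(e=0,1).$$

**Lemma 4.** *There is a fork over every $B\in\mathcal B$.*

*Proof.* We first claim that there are $\xi<\kappa$ and conditions $p^0\Vdash\xi\in\tau$ and $p^1\Vdash\xi\notin\tau$ whose restrictions to $B$ are compatible. If not, every $\mathbb Q$-generic filter $\Gamma$ over $M$ satisfies
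$$\tau[\Gamma]=\{\xi:\exists p\in\mathbb Q\ (p\Vdash\xi\in\tau\text{ and }p{\restriction}B\in\Gamma)\}.$$
The right side belongs to $M[\Gamma{\restriction}B]$, contrary to (3).

Extend $p^0$ and $p^1$ so that their restrictions to $B$ are equal. Whenever we extend one of them further, we restore this equality by copying its new values on $B$ to the other.

By (R1), extend $p^0$ to force $\eta^0\in\tau$ for some $\eta^0\lhd\xi$. Then, by (R2), extend $p^1$ to force $\eta^1\in\tau$ for some $\eta^1$ with $\eta^0\perp\eta^1$. ∎

**Lemma 5.** *In $M$ there are $r\in\mathbb Q$ and a sequence $(q^0_\beta,q^1_\beta,\eta^0_\beta,\eta^1_\beta)_{\beta<\omega_2}$, with $q^e_\beta\in\mathbb Q$, such that:*

1. *the sets $d_\beta=\operatorname{dom}q^0_\beta\cup\operatorname{dom}q^1_\beta$ are pairwise disjoint and disjoint from $\operatorname{dom}r$;*
2. *$\eta^0_\beta\perp\eta^1_\beta$, and $r\cup q^e_\beta\Vdash\eta^e_\beta\in\tau$ for $e=0,1$.*

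*Proof.* By (F2) and Lemma 4, recursively choose sets $B_\beta\in\mathcal B$ and forks $(p^0_\beta,p^1_\beta,\eta^0_\beta,\eta^1_\beta)$ over $B_\beta$, for $\beta<\omega_2$, such that
$$B_\alpha\cup\operatorname{dom}p^0_\alpha\cup\operatorname{dom}p^1_\alpha\subseteq B_\beta\qquad(\alpha<\beta).$$
Put $B_{<\beta}=\bigcup_{\alpha<\beta}B_\alpha$, and let $r_\beta$ be the common restriction of $p^0_\beta$ and $p^1_\beta$ to $B_{<\beta}$.

Suppose $\operatorname{cf}\beta=\omega_1$. Since $r_\beta$ is countable, it equals $p^0_\beta{\restriction}B_\alpha$ for some $\alpha<\beta$. In particular, $r_\beta\in\mathbb P(B_\alpha)$. By Fodor's lemma, one $\alpha$ works for stationarily many such $\beta$. Since CH holds in $V$, we have $|\mathbb P(B_\alpha)|\le\omega_1$. Hence $\omega_2$ of these $r_\beta$ equal a single condition $r$.

For these $\beta$ put $q^e_\beta=p^e_\beta\setminus r$. If $\beta<\beta'$ are two of them, then $d_\beta\subseteq B_{\beta+1}\subseteq B_{<\beta'}$, while $d_{\beta'}\cap B_{<\beta'}=\emptyset$. Reindexing gives the lemma. ∎

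### 5.4. A radially closed set that is not closed

Return to the full extension, and put
$$J=\{i\in J_0:r\in H_i\},\qquad A=\{x_i:i\in J\}.$$

**Lemma 6.** *$A$ is not closed.*

*Proof.* A condition in $\mathbb P((J_0\cup J_1)\times\kappa)$ mentions only countably many columns. By density, every $p\in\mathbb Q$ therefore belongs to $H_i$ for some $i\in J_0$, and also for some $i\in J_1$.

Choose $j\in J_1$ with $r\in H_j$. The points $x_i$ are distinct, so $x_j\notin A$. Suppose $x_j\in U_\xi$. Some $p\in H_j$ extending $r$ forces $\xi\in\tau$. Choose $i\in J_0$ with $p\in H_i$. Then $i\in J$ and $x_i\in U_\xi$. Thus $x_j\in\overline A$. ∎

**Lemma 7.** *$A$ is radially closed.*

*Proof.* Suppose a sequence in $A$ converges to $z\notin A$. We may assume that it is injective and of regular length $\mu$. Since $|A|\le\omega_1$, we have $\mu\in\{\omega,\omega_1\}$. Let $a\subseteq J$ be the set of indices that occur in the sequence. For every $a'\subseteq a$ of size $\mu$, the point $z$ lies in the closure of $\{x_i:i\in a'\}$.

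It suffices to find $\beta<\omega_2$ such that
$$|\{i\in a:q^e_\beta\in H_i\}|=\mu\qquad\text{for }e=0,1.\tag{4}$$
Indeed, $r\in H_i$ for every $i\in a$. So (4) and Lemma 5 put $z$ in the closures of both $U_{\eta^0_\beta}$ and $U_{\eta^1_\beta}$, contrary to $\eta^0_\beta\perp\eta^1_\beta$.

Since $a\subseteq\omega_1$, (F1) gives $T\in V$ of size at most $\omega_1$ with $a\in M_T$. In $V$, put
$$B=\bigcup_{i\in J_0}\pi_i^{-1}[T],\qquad Y=\bigcup_{i\in J_0}\pi_i[\kappa\setminus B].$$
Then $|B|\le\omega_1$, and $Y$ is disjoint from $R\cup T$. So the model $M'=M_{\theta\setminus Y}$ includes $M$ and contains $a$. By the product lemma, the filters $H_i{\restriction}(\kappa\setminus B)$, for $i\in J_0$, are the columns of a filter $H^*$ that is generic over $M'$ for
$$\mathbb P^*=\mathbb P(J_0\times(\kappa\setminus B)).$$
The set $E=\{\beta<\omega_2:d_\beta\cap B=\emptyset\}$ belongs to $M$. It has size $\omega_2$, because the $d_\beta$ are pairwise disjoint.

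*Case 1: $\mu=\omega_1$.* Fix any $\beta\in E$. For $\delta<\omega_1$ and $e<2$, consider the conditions in $\mathbb P^*$ whose $i$-th column extends $q^e_\beta$ for some $i\in a\setminus\delta$. They form a set belonging to $M'$. This set is dense, because $a$ is uncountable and each condition mentions only countably many columns. The filter $H^*$ meets all these dense sets, which proves (4).

*Case 2: $\mu=\omega$.* Choose $\delta<\omega_1$ with $a\subseteq\delta$. By (F4), choose $b\subseteq\delta$ in $V$ such that $a\cap b$ and $a\setminus b$ are infinite.

For $\beta\in E$, let $s_\beta$ have $i$-th column $q^0_\beta$ for $i\in b$, have $i$-th column $q^1_\beta$ for $i\in\delta\setminus b$, and have all other columns empty. Each $s_\beta$ is a countable function in $V$, because $b$, $q^0_\beta$ and $q^1_\beta$ belong to $V$. Hence $s_\beta\in\mathbb P^*$.

The family $\{s_\beta:\beta\in E\}$ belongs to $M'$, and the domains of the $s_\beta$ are pairwise disjoint. Since $E$ is uncountable, every condition in $\mathbb P^*$ is compatible with some $s_\beta$. By genericity, some $s_\beta$ belongs to $H^*$. For this $\beta$, the sets $a\cap b$ and $a\setminus b$ witness (4). ∎

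Lemmas 6 and 7 contradict the pseudoradiality of $X$. This proves Theorem D. ∎

## References

[BD] H. Barriga-Acosta and A. Dow, *On the weak pseudoradiality of CSC spaces*, Fund. Math. 258 (2022); arXiv:2111.03783.

[CDS] C. Corral, A. Dow and P. Szeptycki, *Sequentially compact separable spaces*, arXiv:2507.14973 (2025).

[DJ] A. Dow and I. Juhász, *On the cardinality of separable pseudoradial spaces*, Topology Appl. 304 (2021), 107791; arXiv:2012.02751.

[FS] S. P. Franklin and B. V. Smith Thomas, *A survey of $k_\omega$-spaces*, Topology Proc. 2 (1977), 111–124.

[FT] Z. Frolík and G. Tironi, *Products of chain-net spaces*, Riv. Mat. Pura Appl. 5 (1989).

[JS] I. Juhász and Z. Szentmiklóssy, *Sequential compactness versus pseudo-radiality in compact spaces*, Topology Appl. 50 (1993), 47–53.

[K] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

[M] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972), 21–46.
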